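\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\swapnumbers
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\renewcommand{\theequation}{\alph{equation}}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\an}{^{\mathrm{an}}}
\newcommand{\val}[1]{|#1|_\flat}
\newcommand{\eps}{\varepsilon}
\title{Non-archimedean limits of products of positive forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study products of closed positive forms of arbitrary bidegrees on a
degenerating family of complex projective manifolds. The forms are only
assumed to have finite mass and polynomial growth. We prove that their
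intersection measures converge to a measure on the Berkovich space, and that
the limit depends only on the cohomology classes induced by the factors on the
special fibres of models. As an application, if the super-potential of a closed
positive current on $\PP^n$ has zero Lelong number at every algebraic cycle,
then it has zero Lelong number at every closed positive current.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Ducros, Hrushovski and Loeser \cite{DHL} have shown that the integrals of
Chambert-Loir and Ducros on Berkovich spaces \cite{CLD} are limits of integrals
over the fibres of a degenerating family of complex varieties. They construct a
morphism of algebras, from complex forms to non-archimedean ones, that commutes
with integration. Their complex forms are given by explicit formulas in the
moduli and arguments of finitely many algebraic functions. The forms one meets
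in complex geometry, such as curvature forms or regularizations of currents,
usually satisfy no such formula. What one knows is that they are closed and
positive.

In bidegree $(1,1)$ there is a good theory. The form has a plurisubharmonic
potential, the potential has a non-archimedean limit \cite{BBJ,Reb,PS}, and the
Monge--Amp\`ere measures converge when the potentials converge uniformly
\cite[Thm.~4.2]{Fav}. In higher bidegree there are no such potentials, and weak
limits cannot in general be multiplied. The purpose of this paper is to
construct a multiplicative limit for closed positive forms of all bidegrees,
under growth conditions only.

\subsection{}\label{example}
An elementary example shows what the limit has to remember. Let $F$ be a K3
surface of Picard number less than $20$, and let $\kappa$ be a K\"ahler form in
an ample class. Let $\gamma$ be a small real closed $(1,1)$-form whose class is
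non-zero and orthogonal to all curves, so that $\int_F\gamma^2\neq0$. On
$\PP^1$ set $\sigma_a(z)=\frac12dd^c\log(|z|^2+|t|^{2a})$, and on
$F\times\PP^1\times\PP^1$ consider the closed positive $(2,2)$-forms
\[
S=(\kappa+\gamma)\wedge\sigma_0(z)+(\kappa-\gamma)\wedge\sigma_1(z),\qquad
T=(\kappa+\gamma)\wedge\sigma_0(w)+(\kappa-\gamma)\wedge\sigma_1(w).
\]
Their cohomology classes do not depend on $\gamma$. When $t\to0$ they converge
to currents on the Berkovich space which do not depend on $\gamma$ either (see
\ref{back}). However, $S\wedge T$ converges to a measure with four atoms,
located at $|z|=|t|^a$, $|w|=|t|^b$ for $a,b\in\{0,1\}$, of masses
\[
\int_F\kappa^2+(-1)^{a+b}\int_F\gamma^2.
\]
So the limit currents do not determine the limit of the product. The missing
class $\gamma$ can be read on the special fibre of a suitable model. We shall
prove that in general nothing else is missing.

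\subsection{}
Let $X\to\Delta^*$ be a smooth projective family of relative dimension $n$ over
a punctured disc, meromorphic at $t=0$, and let $X\an$ be the associated
Berkovich space. A smooth closed strongly positive $(p,p)$-form $S$ on the total
space is \emph{admissible, of exponent $N$}, if it has finite mass and if $S$
and its first derivatives are $O(|t|^{-N})$. For instance, the regularization
at scale $|t|$ of any closed strongly positive current on $\PP^n$ is admissible.

Let $Y\to X$ be a generically finite morphism of such families, and let
$\mathcal Y\to\Delta$ be a model of $Y$ with smooth total space. The pull-back
of $S$ extends by zero to a closed current $\bar S$ on $\mathcal Y$. Given a
divisor $D$ supported on the special fibre and a smooth closed $(n-p,n-p)$-form
$\eta$ on $\mathcal Y$, we obtain an intersection number
\[
D\cdot\eta\cdot S=\int_D\{\eta\}\cup\{\bar S\}.
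\]
We call the collection of these numbers the \emph{residual class} $[S]$ of $S$.
It is a cohomological version of a current in the non-archimedean Arakelov
theory of Bloch, Gillet and Soul\'e \cite{BGS}. We write $\|S\|$ for the norm of
the class of $S$ in the cohomology of a fibre. The following is a special case
of Theorem \ref{main} and Corollary \ref{ring}.

\begin{theo}\label{intro}
Let $S$ and $T$ be admissible forms of arbitrary bidegrees.
\begin{enumerate}
\item The form $S\wedge T$ is admissible, and $[S\wedge T]$ depends only on
$[S]$ and $[T]$.
\item If $S\wedge T$ has bidegree $(n,n)$, the measures $(S\wedge T)|_{X_t}$
converge as $t\to0$ to a Radon measure $(S\wedge T)_\flat$ on $X\an$, which
depends only on $[S]$ and $[T]$.
\item This measure can be computed from intersection numbers on models. Given
$T$, a continuous function $\phi$ on $X\an$, an exponent $N$ and $\eps>0$, there
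are finitely many pairs $(D_l,\eta_l)$ as above such that
\[
\Bigl|\int_{X\an}\phi\,(S\wedge T)_\flat-\sum_lD_l\cdot\eta_l\cdot S\Bigr|
\leq\eps\|S\|
\]
for every admissible $S$ of exponent $N$ and of bidegree complementary to that
of $T$.
\end{enumerate}
\end{theo}

Thus the residual classes span an algebra. When the factors have the same
residual classes as forms of the kind considered in \cite{DHL}, the limit is
the corresponding integral of Chambert-Loir and Ducros.

The theorem also has a consequence in which no degeneration appears. Following
Dinh and Sibony \cite{DS}, a closed positive $(p,p)$-current $S$ on $\PP^n$ has a
super-potential, which is a function on closed positive currents $T$ of
bidimension $(p-1,p-1)$. Its Lelong number $\nu(S,T)$ at $T$ measures the
intersection of $S$ and $T$, whose expected dimension is $-1$ (see
\ref{superpot}).

\begin{theo}\label{lelong}
If $\nu(S,Z)=0$ for every effective algebraic cycle $Z$ of dimension $p-1$, then
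$\nu(S,T)=0$ for every closed positive current $T$ of bidimension $(p-1,p-1)$.
\end{theo}

For $p=n$ this is a consequence of Siu's analyticity theorem.

\subsection{}
Apart from \cite{DHL} and the works on bidegree $(1,1)$ quoted above, the
closest results we know are the following. Limits of volume forms are studied
in \cite{BJ}; see \cite{Bou} for a survey of convergence on hybrid spaces. The
currents of \cite{BGS} form a module over the forms, but they are not
multiplied with each other. The $\delta$-forms of \cite{GK,Mih} can be
multiplied, but they are defined by polyhedral data. Dang and Favre \cite{DF}
intersect nef $b$-divisors by approximating them with multiplier ideals, and ask
for an analogous approximation in higher codimension. Xia \cite{Xia} multiplies
a transcendental nef $b$-class by a nef $b$-divisor. Part (3) of Theorem
\ref{intro} plays in arbitrary bidegree the role that Demailly's approximation
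theorem plays in bidegree $(1,1)$.

We require positivity on the total space, and we make no claim about the
conjecture of Kontsevich and Soibelman, which is one of the motivations of
\cite{DHL}.

\subsection{}
Here is the idea of the proof. We consider integrals of $S\wedge T$ over fibre
products $V\times_ZV'$ and argue by induction on $\dim Z$. Locally on $Z\an$ the
base is a constant variety. Its diagonal can then be moved, which produces
cohomological terms and integrals over fibre products with a smaller base. The
latter involve the logarithm of the distance between the two points.

The main step, Proposition \ref{independence}, shows that in the limit the two
points are never closer than the base forces them to be. Their distance can
therefore be expressed through functions of each point separately. To prove
this we take $k$ copies of $S$ and $k$ copies of $T$. If unexpectedly close
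pairs had positive mass, that mass would appear $k!$ times, once for each way of
matching the copies. Using interpolation determinants, we build a
plurisubharmonic function of small growth that counts all these matchings at
once, and this contradicts B\'ezout's inequality. The statement is an analogue
of Halphen's theorem that a space curve of very large genus lies on a surface
of small degree. The use of many variables and of determinants is borrowed from
Diophantine approximation.

\section{The general framework}

\subsection{Families and models}
Let $K$ be the algebraically closed field of convergent Puiseux series in $t$,
with the $t$-adic absolute value normalized by $\val t=e^{-1}$. We set
$\lambda=-\log|t|$ and normalize $d^c$ by $dd^c\log|z|=\delta_0$. Positive always
means strongly positive. For closed positive currents we refer to
\cite[Ch.~III]{Dem}.

A \emph{family} is a smooth projective $K$-scheme $X$ of pure dimension, and
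$X\an$ is its analytification over the completion of $K$. It defines a smooth
projective morphism $\pi\colon X\to\Delta^*$, with fibres $X_t$, over a
punctured disc with coordinate some root of $t$. We freely shrink the disc and
extract further roots. This only rescales $\lambda$, and we write as if the
coordinate were $t$. A \emph{model} of $X$ is a complex manifold $\mathcal X$,
projective over $\Delta$, that restricts to $X$ over $\Delta^*$. A family is
\emph{constant} if it comes from a complex variety by extension of scalars.

A morphism of families is \emph{dominant} if every component of the source maps
onto a component of the target. It is an \emph{alteration} if moreover the
dimensions agree. For dominant morphisms $V\to Z\leftarrow V'$, we denote by
$V*_ZV'$ a resolution of the union of those components of $V\times_ZV'$ which
dominate a component of $Z$. Integrals over the fibres do not depend on the
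resolution. For the same reason we shall resolve the indeterminacies of
rational maps without mention.

\subsection{Test functions}\label{testfunctions}
A \emph{model function} is a function $u=-\log\|\sigma_D\|$ on $X$, where $D$ is
a $\Q$-divisor supported on the special fibre of a model, $\sigma_D$ is its
canonical section, and the metric is smooth. Then $dd^cu$ extends smoothly to
the model, and $\xi=u/\lambda$ is bounded. The divisor $D$ also defines a
continuous function $\xi_\flat$ on $X\an$, and these functions are dense in
$\mathscr C^0(X\an)$. A \emph{test function} is a function
$\phi=\Phi(\xi_1,\ldots,\xi_m)$ with $\Phi$ smooth, and we set
$\phi_\flat=\Phi(\xi_{1\flat},\ldots,\xi_{m\flat})$.

We use the following dictionary \cite{DHL,Fav,Bou}. Choose an ultrafilter of
parameters converging to $0$. The $t$-bounded elements of the ultrapower of $\C$
form a henselian valuation ring, whose residue field $C$ is a valued extension
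of $K$. Any choice of points $x_t\in X_t$ gives a point of $X(C)$, hence a point
$x\in X\an$. Along the ultrafilter,
\[
\phi(x_t)\to\phi_\flat(x),\qquad \lambda^{-1}\log|f(x_t)|\to\log\val{f(x)}
\]
for every test function $\phi$ and every rational function $f$ regular at $x$.
This allows us to transfer inequalities from $X\an$ to $X_t$ for small $t$. As
$X(K)$ is dense in $X\an$, it also gives $\sup_{X_t}\phi\to\sup_{X\an}\phi_\flat$
for real $\phi$.

We say that measures $\mu_t$ on $X_t$ \emph{converge} to a measure $\mu$ on
$X\an$ if $\int\phi\,\mu_t\to\int\phi_\flat\,\mu$ for all test functions.

\begin{defi}
Embed $X$ in a projective space, and let $\kappa_X$ be the sum of the
Fubini--Study form and $dd^c|t|^2$. A smooth closed positive $(p,p)$-form $S$ on
the total space of $X$ is \emph{admissible, of exponent $N$}, if it has finite
mass and $|S|+|\nabla S|=O(|t|^{-N})$, both with respect to $\kappa_X$. The class
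of $S|_{X_t}$ is a flat section of a fixed local system, and $\|S\|$ denotes its
norm for a fixed norm on flat sections. A set of admissible forms is
\emph{bounded} if they have a common exponent and bounded norms.
\end{defi}

\subsection{Polynomial estimates}\label{polynomial}
The Nullstellensatz and \L ojasiewicz's inequality give the following. The
derivatives of a morphism of families are bounded by negative powers of $|t|$.
Let $h$ be a section of a line bundle on a family $Z$, non-zero on each
component, and take a metric that comes from a model.

(i) For every $N$ there is $M$ such that $\{\|h\|\leq|t|^M\}$ has volume
$O(|t|^{N+1})$ in $Z_t$. Forms of size $O(|t|^{-N})$ thus have vanishing mass
there in the limit.

(ii) Let $q\colon V\to Z$ be dominant, and assume that $h$ vanishes at its
critical values. If a form on $V_t$ has $\mathscr C^1$-norm $O(|t|^{-N})$, its
direct image has $\mathscr C^1$-norm $O(|t|^{-N'})$ on $\{\|h\|\geq|t|^A\}$. Here
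$N'$ depends on the form only through $N$.

\begin{lemm}\label{stable}
Admissibility does not depend on the embedding. Pull-backs and products of
admissible forms are admissible, and these operations preserve boundedness.
\end{lemm}

\begin{proof}
Only the finiteness of the mass needs an argument. Let $P$ be a product of
projective spaces, $\kappa$ a K\"ahler form on $P\times\Delta^e$, and $\Xi$ a
closed positive current of bidimension $(k+1,k+1)$ there. Let $u$ be a
$\kappa$-psh function which is locally $\Xi$-integrable outside $P\times\{0\}$.
Take a cut-off function $\chi$ on $\Delta^e$ equal to $1$ near $0$, and set
$u_l=\max(u,-l)$. Then
\[
\int\chi\,dd^cu_l\wedge\Xi\wedge\kappa^k=\int u_l\,dd^c\chi\wedge\Xi\wedge\kappa^k
\]
is bounded in $l$. Hence the positive current $(\kappa+dd^cu)\wedge\Xi$, defined
outside $P\times\{0\}$, has finite mass near that set. By the Skoda--El Mir
theorem, its extension by zero is closed.

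Let $S$ and $T$ be admissible on $X$ and $X'$. Apply this to the exterior
product of their extensions by zero and to $u=\log|t-t'|$. It shows that
$S\wedge T$ has finite mass on $X\times_KX'$. Any subvariety $W$ of this product
is reached by repeatedly taking a component of a hypersurface section. Applying
the same argument to the logarithms of the norms of the equations, we see that
$(S\wedge T)|_W$ has finite mass. Now take for $W$ the diagonal, or take $T=1$
and for $W$ the graph of a morphism.
\end{proof}

\subsection{Residual classes}
By the lemma, the numbers $D\cdot\eta\cdot S$ of the introduction are defined on
every model of every alteration of $X$. We extend them by linearity to
differences of admissible forms. A \emph{residual functional} is a finite linear
combination of maps $S\mapsto D\cdot\eta\cdot S$. A \emph{null net} is a net
$\Gamma_i=S_i-S'_i$, where the $S_i$ and $S'_i$ form a bounded set of admissible
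forms of a fixed bidegree, such that $\ell(\Gamma_i)\to0$ for every residual
functional $\ell$. The pull-back of a null net to an alteration is a null net.

\subsection{A Green form for the diagonal}\label{green}
We recall a classical construction (see \cite{BoGS,DS}). Let $E\subset\PP^r$ be a
connected complex projective manifold of dimension $d\geq1$, with Fubini--Study
form $\kappa$. Let $\tilde E$ be the blow-up of $E\times E$ along the diagonal,
with exceptional divisor $\mathsf D$, and set $\delta(x,y)=|x\wedge y|/|x||y|$.
Let $\beta$ be the pull-back to $\tilde E$ of the Fubini--Study form of the
Grassmannian of lines under the secant map. Then
\[
dd^c\log\delta=[\mathsf D]+\beta-\kappa(x)-\kappa(y).
\]
By the key formula \cite[Prop.~6.7]{Ful}, the class of the diagonal pulls back
to that of $[\mathsf D]\wedge\Omega$, where
$\Omega=\sum_{j<d}\beta^j\wedge\eta_j(x)$, the $\eta_j$ are closed forms of pure
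type, and $\eta_{d-1}=1$. By the K\"unneth formula and the $dd^c$-lemma, there
are a smooth form $\Lambda$ on $\tilde E$ and closed forms $\gamma_l,\gamma'_l$ of
pure type on $E$ such that $G=\log\delta\cdot\Omega+\Lambda$ satisfies
\[
dd^cG=[\mathsf D]\wedge\Omega-\sum_l\gamma_l(x)\wedge\gamma'_l(y).
\]
So for smooth forms $R,R'$ on $E$ of complementary degrees,
\begin{equation}\label{split}
\int_ER\wedge R'=\sum_l\pm\int_E\gamma_l\wedge R\int_E\gamma'_l\wedge R'
+\int_{\tilde E}G\wedge dd^c\bigl(R(x)\wedge R'(y)\bigr).
\end{equation}
For an integer $A>0$, the function $g=\frac1{2\lambda}\log(\delta^2+|t|^{2A})$ is
a test function on the constant family $E\times E$. The norm of
$g-\lambda^{-1}\log\delta$ in $L^1(\tilde E)$ is $O(|t|^{2A})$. Hence, when $A$ is
large, $\lambda^{-1}\log\delta$ may be replaced by $g$ in integrals against forms
of a given polynomial growth.

\section{The limit of an admissible form}

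\subsection{Test forms}
The algebra of \emph{test forms} on a family $X$ is the complex algebra
generated by the test functions, the closed smooth forms of pure type on models,
and the forms
\[
e=\lambda^{1/2}d\xi,\qquad e'=\lambda^{1/2}d^c\xi,
\]
where $\xi=u/\lambda$ and $u$ is a model function. It is stable under pull-back.
Since $dd^c\lambda=0$, on the total space we have
\begin{gather}
de=\frac{d\lambda}{2\lambda}\wedge e,\qquad
de'=-\frac{d\lambda}{2\lambda}\wedge e'+\frac{d^c\lambda}{\lambda}\wedge e
+\lambda^{-1/2}dd^cu,\label{de}\\
e_a\wedge e'_b+e_b\wedge e'_a
=dd^c(u_au_b/\lambda)-\xi_a\,dd^cu_b-\xi_b\,dd^cu_a.\label{sym}
\end{gather}
After restriction to the fibres, test forms are stable under $\lambda^{1/2}d$ and
$\lambda^{1/2}d^c$.

\subsection{Domination}\label{domination}
Let $\omega$ be a test form built from $u_1,\ldots,u_m$. Let $\mathcal X$ be a
model on which all its ingredients are defined, with K\"ahler form
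$\kappa_{\mathcal X}$. By \eqref{sym}, for $c$ large,
\[
\theta:=c\,\kappa_{\mathcal X}+\sum_add^c(u_a^2/\lambda)
\geq\kappa_{\mathcal X}+\sum_ae_a\wedge e'_a.
\]
The form $\theta$ is admissible. Indeed, its potential is $O(\lambda)$, so it
extends to a quasi-psh function on $\mathcal X$ after adding a multiple of
$\log|t|$. The norm of $\omega$ with respect to $\theta$ is bounded. So if
$n=\dim X$, if $S$ is an admissible $(p,p)$-form and if $\omega$ has degree
$2(n-p)$, then on $X_t$
\[
|\omega\wedge S|\leq c'\,\theta^{n-p}\wedge S,\qquad
\int_{X_t}\theta^{n-p}\wedge S\leq c'\|S\|,
\]
with $c'$ independent of $S$ and $t$.

\begin{prop}\label{limit}
With this notation, $\langle S,\omega\rangle=\lim_{t\to0}\int_{X_t}\omega\wedge S$
exists. For every $\eps>0$ there is a residual functional $\ell$ such that
$|\langle S,\omega\rangle-\ell(S)|\leq\eps\|S\|$ for all admissible $S$. If $\xi$
is attached to the divisor $D$ and $\eta$ is a closed $(n-p,n-p)$-form on a
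model, then $\langle S,\xi\eta\rangle=D\cdot\eta\cdot S$.
\end{prop}

The proof occupies \ref{variation}--\ref{approx}.

\subsubsection{Variation with $t$}\label{variation}
Suppose that $\omega=\phi\,e_I\wedge e'_J\wedge\eta$ is a monomial, with $\eta$
closed of pure type on a model. Set $c=(|I|-|J|)/2$ and
$f(t)=\int_{X_t}\omega\wedge S$. The function $f$ is bounded. By \eqref{de} there
are test forms $\omega_1$ and $\omega_2$ with
\[
d\omega=\frac c\lambda\,d\lambda\wedge\omega
+\frac1\lambda\,d^c\lambda\wedge\omega_1+\lambda^{-1/2}\omega_2.
\]
Therefore
\[
df=\frac c\lambda\,f\,d\lambda+O(\lambda^{-1})\,d^c\lambda+\lambda^{-1/2}\zeta,
\qquad\zeta=\pi_*(\omega_2\wedge S).
\]
For a compactly supported $1$-form $\alpha$ on $\Delta^*$, the Cauchy--Schwarz
inequality for the positive form $S$ gives
\[
\Bigl|\int\alpha\wedge\zeta\Bigr|^2\leq\mathrm{const}\cdot\|\alpha\|_{L^2}^2
\int_{X_t}\theta^{n-p}\wedge S\int_X\theta^{n-p+1}\wedge S.
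\]
The last integral is finite by Lemma \ref{stable}, so $\zeta$ is square
integrable.

Give $\Delta^*$ the flat cylindrical metric, and let $\bar f(\lambda)$ be the
mean of $f$ on a circle. On the annulus $|\lambda-\lambda_0|\leq1$ we have
$\|df\|_{L^2}=o(\lambda_0^{-1/2})$ and $\|df\|_\infty\leq e^{O(\lambda_0)}$. The
difference between $f(t)$ and the mean of $f$ on the annulus is bounded by a
multiple of $\int|df|/\mathrm{dist}(\cdot,t)$, hence by a multiple of
\[
r\|df\|_\infty+|\log r|^{1/2}\|df\|_{L^2}
\]
for every small $r$. Taking $r=e^{-A\lambda_0}$ with $A$ large, we get
$f-\bar f\to0$.

Next, the derivative of $\lambda^{-c}\bar f$ is the product of
$\lambda^{-c-1/2}$ and a square integrable function. It follows that
$\bar f(2\lambda)-2^c\bar f(\lambda)\to0$. Since $\bar f$ is bounded, we conclude
that $f\to0$ whenever $|I|\neq|J|$.

\subsubsection{The case $\omega=\xi\eta$}\label{modelcase}
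Let $\chi(|t|)$ be a cut-off function equal to $1$ near $0$. The form
$dd^c(\chi u)$ on $X$ extends to a smooth compactly supported representative of
the class of $D$. Hence
\[
D\cdot\eta\cdot S=\int_Xdd^c(\chi u)\wedge\eta\wedge S
=\int_{\Delta^*}dd^c(\chi\lambda f)=\lim_{\lambda\to\infty}(\lambda\bar f)'.
\]
So $\bar f$ tends to $D\cdot\eta\cdot S$, and so does $f$ by \ref{variation}.

\subsubsection{Reduction to symmetric forms}
Fix $\phi$, $\eta$ and an ultrafilter of parameters. The formula
$\tau(\alpha)=\lim\int_{X_t}\phi\,\alpha\wedge\eta\wedge S$ defines a linear form
on the free exterior algebra on the symbols $e_a,e'_a$. The group $\mathrm{SL}_2$
acts on this algebra, simultaneously on all pairs $(e_a,e'_a)$.

By \ref{variation}, $\tau$ is invariant under the diagonal torus. The rotations
of the pairs $(e_a,2\pi e'_a)$ are induced by the complex structure, and
$\eta\wedge S$ has pure type, so they multiply $\tau$ by a character. The Lie
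algebras of these two subgroups generate $\mathfrak{sl}_2$. Hence $\tau$ is
invariant, and $\alpha$ may be replaced by its projection to the invariants. By
the first fundamental theorem of invariant theory, the invariants are generated
by the left-hand sides of \eqref{sym}. After polarization we may therefore
assume that
\[
\omega=\phi\,\eta\wedge dd^c(u_1^2/\lambda)\wedge\dots\wedge dd^c(u_k^2/\lambda).
\]

\subsubsection{Approximation by model functions}\label{approx}
Let $u$ be one of the $u_a$. Choose finitely many rational numbers $c_l$ which
are sufficiently dense in an interval containing the values of $u/\lambda$. For
$M$ sufficiently divisible,
\[
u'=\frac1{2M}\log\sum_l\exp\bigl(2M(2c_lu-c_l^2\lambda)\bigr)
\]
is a model function, defined on a blow-up of $\mathcal X$. It satisfies
$|u'-u^2/\lambda|\leq\eps\lambda$ for small $t$, and
$dd^cu'\geq-c\,\kappa_{\mathcal X}$ with $c$ independent of $\eps$.

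Replace the factors $dd^c(u_a^2/\lambda)$ by $dd^cu'_a$ one at a time. After an
integration by parts on $X_t$, each error is the integral of a function bounded
by $\eps\lambda$ against $dd^c\phi\wedge\eta\wedge S$ and the remaining factors.
The form $\lambda\,dd^c\phi$ is bounded with respect to $\theta$ on the fibres.
The remaining factors are differences of closed positive forms whose classes do
not depend on $\eps$. So the total error is $O(\eps\|S\|)$.

We are left with $\phi\,\eta'$, where $\eta'$ is closed on a model. Approximate
$\phi$ uniformly by a combination of functions $\xi$ and apply \ref{modelcase}.
The resulting functional $\ell$ does not depend on the ultrafilter. As $\eps$ is
arbitrary, the limit exists, and Proposition \ref{limit} is proved.\qed

\subsection{}\label{back}
In particular, if $S$ has bidegree $(n,n)$, the measures $S|_{X_t}$ converge to a
positive Radon measure $S_\flat$ on $X\an$. By \ref{polynomial}(i), for $S$ in a
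bounded set these measures vanish on a common neighbourhood of any given
hypersurface. The same then holds for their weak limits.

If $\omega$ is built from test functions and the forms $e,e'$ alone, as are the
forms of \cite{DHL}, the forms $\eta'$ produced above are products of Chern forms
of line bundles. In Example \ref{example}, the terms involving $\gamma$ are then
integrals of $\gamma$ over algebraic curves, so they vanish as claimed.

\section{Integrals depending on a parameter}

The points of $X\an$ only see polynomials with coefficients in $K$. We shall
need estimates that are uniform over all complex polynomials of a given degree.
In this section $W$ is a family, $P$ is a projective space, and $h$ is a real
test function on $W\times P$. For a measure $\mu$ on $W\an$ and $c\in P(K)$ we set
$H_\mu(c)=\int h_\flat(\cdot,c)\,\mu$.

\begin{lemm}\label{uniform}
If $\Xi$ is admissible of bidegree $(\dim W,\dim W)$, then
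\[
\lim_{t\to0}\ \sup_{c\in P(\C)}\int_{W_t}h(\cdot,c)\,\Xi
=\sup_{c\in P(K)}H_{\Xi_\flat}(c).
\]
\end{lemm}

\begin{proof}
Call a function on $P\times\Delta^*$ \emph{convergent} if, for every $\eps>0$, it
is within $\eps$ of a test function for small $t$. By \ref{testfunctions} it is
enough to show that $(c,t)\mapsto\int_{W_t}h(\cdot,c)\,\Xi$ is convergent.

First let $\psi$ be a quasi-psh function on $P\times\Delta$, smooth for $t\neq0$,
whose gradient is $O(|t|^{-N})$ with $N\geq2$. We claim that $\psi/\lambda$ is
convergent. On a coordinate ball, where we may assume that $\psi$ is psh,
Demailly's approximations $\psi_m$ satisfy \cite[Prop.~3.1]{Dem92}
\[
\psi(z)-\frac{c}{m}\leq\psi_m(z)\leq\sup_{B(z,r)}\psi
+\frac1m\log\frac{c}{r^{\dim P+1}}.
\]
With $r=|t|^N$ this gives $|\psi-\psi_m|\leq c'\lambda/m+O(1)$, where $c'$ does
not depend on $m$. Locally $\psi_m=\frac1m\log|\mathcal J(m\psi)|+O(1)$. The
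multiplier ideal $\mathcal J(m\psi)$ is a coherent ideal on $P\times\Delta$,
trivial for $t\neq0$. So the last expression is a model function up to a bounded
term, which proves the claim.

Let $\mathcal W$ be a model of $W$. Up to bounded functions, the model functions
on $W\times P$ are spanned by those attached to ideals on $\mathcal W\times P$
which are trivial for $t\neq0$. By density we may thus assume that $h=u/\lambda$
with $dd^cu\geq-b(\kappa_{\mathcal W}+\kappa_P)$ for a constant $b$. The function
$U(c,t)=\int_{W_t}u(\cdot,c)\,\Xi$ is $O(\lambda)$, and
\[
dd^cU\geq-b\,\pi_*(\kappa_{\mathcal W}\wedge\Xi)-b'\kappa_P.
\]
The measure $b\,\pi_*(\kappa_{\mathcal W}\wedge\Xi)$ is finite and has
polynomially bounded density. Let $w(t)$ be its logarithmic potential. The claim
applies to $w$, and to $U+w+b''\log|t|$ for $b''$ large. Hence $U/\lambda$ is
convergent.
\end{proof}

The next lemma expresses the stability of metric valued fields \cite{BY}.

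\begin{lemm}\label{mazur}
Let $\mu_i\to\mu$ be a weakly convergent net of positive measures of bounded mass
on $W\an$. Then $H_\mu$ is a uniform limit on $P(K)$ of convex combinations of
the $H_{\mu_i}$ with arbitrarily large indices.
\end{lemm}

\begin{proof}
Let $x_a\in W(K)$ and $c_b\in P(K)$ converge along ultrafilters to points $x$ and
$c$ of the analytifications. Let $F$ be a function on a product of affine charts.
Write $F=\sum f_l\otimes g_l$, where the $g_l$ are orthogonal up to a factor
$1+\eps$ for the seminorm $c$. Then $\lim_a\lim_b\val{F(x_a,c_b)}$ equals
$\max_l\val{f_l(x)}\val{g_l(c)}$ up to that factor. It is therefore the tensor
product seminorm of $F$. By symmetry, the two iterated limits of $(x_a,c_b)$ in
$(W\times P)\an$ coincide.

Grothendieck's double limit criterion \cite{Gro} now shows that the functions
$h_\flat(x,\cdot)$, for $x\in W(K)$, form a relatively weakly compact subset of
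$\ell^\infty(P(K))$. By Krein's theorem its closed absolutely convex hull is
weakly compact. This hull is thus closed under pointwise convergence, and the
weak and pointwise topologies agree on it. Since $W(K)$ is dense, a fixed
multiple of it contains $H_\mu$ and all the $H_{\mu_i}$. So $H_{\mu_i}\to H_\mu$
weakly, and Mazur's theorem applies.
\end{proof}

\section{Independence over the base}

\subsection{}\label{setting}
Let $d\geq0$, and let $x=(x_0,x')\colon V\to\PP^1\times(\PP^1)^d$ and
$y=(y_0,y')\colon V'\to\PP^1\times(\PP^1)^d$ be dominant morphisms of families.
Set $W=V*_{(\PP^1)^d}V'$. Let $(S_i)$ be a bounded net of admissible forms of a
fixed bidegree on $V$, and let $T$ be admissible on $V'$. Assume that $S_i\wedge T$
has bidegree $(\dim W,\dim W)$, and that the measures $(S_i\wedge T)_\flat$ on
$W\an$ converge weakly to a measure $\mu$. By \ref{back}, $\mu$ charges no
hypersurface.

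For a point $x$ of $(\A^{1+d})\an$, let $\rho(x)$ be the largest $r\geq0$ such that
\[
r\,\val{\partial_0F(x)}\leq\val{F(x)}\qquad\text{for all }F\in K[x_0,\ldots,x_d].
\]
This is the radius of $x$ in its fibre over $x'$.

\begin{prop}\label{independence}
One has $\val{x_0-y_0}\geq\rho(x)$ almost everywhere for $\mu$.
\end{prop}

We need a fact from linear algebra.

\begin{lemm}\label{minors}
Let $Q$ be a homogeneous polynomial of degree $s$ on $k\times k$ complex
matrices, invariant under conjugation by diagonal matrices. There is a constant
$c$ such that $|Q(M)|\leq c\,\eps^s$ whenever every principal minor of $M$ of
size $j$ is bounded by $\eps^j$, for $1\leq j\leq k$.
\end{lemm}

\begin{proof}
The invariants are generated by the cyclic products
$M_{i_1i_2}M_{i_2i_3}\cdots M_{i_ji_1}$. If one of them is non-zero, take one of
minimal length. The cycle has no chord, so the product is a principal minor up
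to sign. Thus the principal minors define the null cone. By Hilbert's theorem,
$Q$ satisfies a homogeneous equation of integral dependence over them, and the
bound follows.
\end{proof}

\subsection{Proof of Proposition \ref{independence}}
Suppose that the proposition is false.

\subsubsection{Choice of the constants}\label{constants}
Let $h\neq0$ be a polynomial vanishing at the critical values of $x$ and $y$.
There are rational numbers $\alpha$, $\tau>0$ and $A>0$, and a test function
$\phi(x,y)$ with values in $[0,1]$, such that
\[
m_0:=\int_{\{\rho(x)\geq\val t^\alpha\}}\phi_\flat\,\mu>0
\]
and such that, for small $t$, the support of $\phi$ lies in the set where
\[
|x_0-y_0|<|t|^{\alpha+2\tau},\qquad|x_a|,|y_a|<|t|^{-A}\ \ (0\leq a\leq d),
\qquad|h(x)|,|h(y)|>|t|^A.
\]

Let $S$ be a convex combination of the $S_i$, to be chosen later. The exponents
introduced in this paragraph do not depend on it. For fixed $t$, consider the
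closed positive currents $\mathsf S=x_*(S|_{V_t})$ and $\mathsf T=y_*(T|_{V'_t})$.
They have uniformly bounded masses, and dimensions $p$ and $q$ with $p+q=d$. By
\ref{polynomial}(ii), the form $\phi\,\mathsf S(x)\wedge\mathsf T(y)$ is smooth,
with polynomially bounded $\mathscr C^1$-norm.

For $w\in\C^d$, restrict this form to $\{x'-y'=w\}$ and take the image of the
resulting measure under $x$. We obtain a measure $\nu_{t,w}$ on $\C^{1+d}$. Its
density and the derivative of its density in $w$ are polynomially bounded, and
it is supported in the polydisc of radius $|t|^{-A}$. The measure $\nu_{t,0}$ is
the image of $\phi\,(S\wedge T)|_{W_t}$.

For a non-zero polynomial $F$ of degree at most $m$ in one variable, the set
$\{r|F'|\geq|F|\}$ has area at most $\pi m^3r^2$. So there is $N_1$ with the
following property. Set
\[
r_0=|t|^{\alpha+\tau},\qquad r_1=\dots=r_d=|t|^{N_1}.
\]
Then for every $m$ and every $a\geq1$,
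\begin{equation}\label{horizontal}
\nu_{t,0}\{r_a|\partial_aF|\geq|F|\}\to0
\end{equation}
uniformly over non-zero complex polynomials $F$ of degree at most $m$.

Choose $N_0\geq N_1+\tau$ so large that $\nu_{t,w}-\nu_{t,0}\to0$ in total
variation, uniformly for $|w|\leq|t|^{N_0}$. Let $v$ be a smooth psh function on
$\C^d$ which equals $\log|w|$ for $|w|\geq|t|^{N_0}$ and is at least
$-N_0\lambda-1$. (If $d=0$, take $v=0$.) Then $(dd^cv)^d$ is a probability measure
on the ball of radius $|t|^{N_0}$. Set
\[
\mu'_t=\mathsf S(x)\wedge\mathsf T(y)\wedge\bigl(dd^cv(x'-y')\bigr)^d.
\]
The image of $\phi\mu'_t$ under $x$ differs from $\nu_{t,0}$ by $o(1)$ in total
variation. On the support of $\phi\mu'_t$ we have
\begin{equation}\label{close}
|x_a-y_a|\leq|t|^\tau r_a\qquad(0\leq a\leq d).
\end{equation}
Finally, fix $L>4(N_0+A)/\tau$.

\subsubsection{Good configurations}\label{good}
Let $m\geq1$ and $k=\binom{m+d+1}{d+1}$. For $z\in\C^{1+d}$, let
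$\mathbf m(z)\in\C^k$ be the vector of monomials of degree at most $m$, and set
\[
D(z^1,\ldots,z^k)=\det\bigl(\mathbf m(z^1),\ldots,\mathbf m(z^k)\bigr).
\]
A configuration $\mathbf x=(x^1,\ldots,x^k)$ is \emph{good} if $D(\mathbf x)\neq0$
and
\[
r_a\,\bigl|\partial F/\partial x^j_a(\mathbf x)\bigr|\leq|F(\mathbf x)|
\]
for all $j$ and $a$ and every iterated partial derivative $F$ of $D$, including
$D$ itself. We claim that $S$ can be chosen so that, for small $t$,
\begin{equation}\label{many}
(\phi\mu'_t)^{\otimes k}\{\mathbf x\text{ is good}\}\geq\tfrac12(m_0/2)^k.
\end{equation}

Let $\eps>0$. The set $\mathcal K$ of points with $\rho(x)\geq\val t^\alpha$ and
all $\val{x_a}\leq\val t^{-A}$ is compact. Choose a test function $\chi(x)$ with
values in $[0,1]$ such that $\chi_\flat=1$ on $\mathcal K$ and
$\int\chi_\flat\phi_\flat\,\mu\leq m_0+\eps$.

Let $P$ be the projective space of polynomials of degree at most $m$, and let
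$\|F\|$ be the largest modulus of a coefficient of $F$. Choose $M$ such that
$\nu_{t,0}\{|F|\leq|t|^M\|F\|\}\to0$ uniformly in $F\in P(\C)$. Over the closed
polydisc of radius $\val t^{-A}$, the conditions
\[
\val t^{\alpha+\tau}\val{\partial_0F(x)}\geq\val{F(x)}\geq\val t^M\|F\|_\flat
\qquad\text{and}\qquad
\val t^\alpha\val{\partial_0F(x)}\leq\val{F(x)}
\]
define two disjoint compact subsets of $(\A^{1+d}\times P)\an$. Take a test
function $\psi(x,F)$ with values in $[0,1]$ such that $\psi_\flat$ is $1$ on the
first and $0$ on the second. For every $F\in P(K)$, the function
$\psi_\flat(\cdot,F)$ vanishes on $\mathcal K$, so
$\int\chi_\flat\phi_\flat\psi_\flat(\cdot,F)\,\mu\leq\eps$.

By Lemma \ref{mazur} we can choose $S$ such that
$\int\chi_\flat\phi_\flat\,(S\wedge T)_\flat>m_0/2$ and
\[
\sup_{F\in P(K)}\int\chi_\flat\phi_\flat\psi_\flat(\cdot,F)\,(S\wedge T)_\flat
\leq2\eps.
\]
Lemma \ref{uniform} transfers this bound to complex polynomials. For small $t$,
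we have $\psi\geq1/2$ wherever $r_0|\partial_0F|\geq|F|\geq|t|^M\|F\|$ on the
polydisc. Let $\nu$ be the image of $\chi\phi\mu'_t$ under $x$. In view of
\eqref{horizontal}, for small $t$ the measure $\nu$ has mass at least $m_0/2$ and
satisfies
\[
\nu\{r_a|\partial_aF|>|F|\}\leq5\eps
\]
for all $0\leq a\leq d$ and all complex polynomials $F$ of degree at most $m$.

The number of non-trivial inequalities in the definition of a good configuration
depends only on $m$ and $d$. Once all points but one are fixed, each of them is
of the above form. Also $D\neq0$ almost everywhere, because $\nu$ is absolutely
continuous. For $\eps$ small enough, Fubini's theorem gives \eqref{many}.

\subsubsection{A function that recognizes matchings}\label{matching}
Let $\sigma$ be a permutation of $\{1,\ldots,k\}$ and $I$ a subset. Define
$D_{\sigma,I}(\mathbf x,\mathbf y)=D(z^1,\ldots,z^k)$, where $z^j=y^{\sigma(j)}$ for
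$j\in I$ and $z^j=x^j$ otherwise. On $(\C^{1+d})^{2k}$ consider the psh functions
\[
\Psi_\sigma=\frac L{2^k}\sum_I\log|D_{\sigma,I}|
+\sum_jv\bigl((x^j)'-(y^{\sigma(j)})'\bigr),\qquad
\Psi=\max_\sigma\Psi_\sigma.
\]
Let $\mathbf x$ be good, and let each $(x^j,y^j)$ lie in the support of
$\phi\mu'_t$. We claim that, for small $t$, $\Psi_{\mathrm{id}}$ is finite and
$\Psi_{\mathrm{id}}>\Psi_\sigma$ for all $\sigma\neq\mathrm{id}$. The implied
constants below depend only on $m$, $d$ and $L$.

Define a matrix $M$ by
$\mathbf m(y^j)-\mathbf m(x^j)=\sum_lM_{jl}\,\mathbf m(x^l)$. The product of
$D(\mathbf x)$ and the principal minor of $M$ indexed by $I$ is the sum of those
terms of the Taylor expansion of $D(\mathbf y)$ at $\mathbf x$ that involve
derivatives in exactly the points $x^j$ with $j\in I$. By goodness and
\eqref{close}, this minor is $O(|t|^{\tau|I|})$.

The ratio $D_{\sigma,I}/D(\mathbf x)$ is, up to sign, the minor of $1+M$ with rows
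$\sigma(I)$ and columns $I$. In particular
$|D_{\mathrm{id},I}|=(1+o(1))|D(\mathbf x)|$. Let $I^c$ be the complement of $I$.
The product $D_{\sigma,I}D_{\sigma,I^c}/D(\mathbf x)^2$ uses each row and each
column once, so it is a polynomial in $M$ invariant under diagonal conjugation.
All its terms have degree at least
\[
s(I)=|\sigma(I)\setminus I|+|\sigma(I^c)\setminus I^c|.
\]
By Lemma \ref{minors} it is $O(|t|^{\tau s(I)})$. If $\sigma$ moves $j$ indices, the
mean of $s(I)$ over all $I$ is $j/2$. Moreover $v$ takes values between
$-N_0\lambda-1$ and $A\lambda+O(1)$ on the points considered. Therefore
\[
\Psi_\sigma-\Psi_{\mathrm{id}}\leq j\lambda\,(N_0+A-L\tau/4)+O(1),
\]
and the claim follows from the choice of $L$.

\subsubsection{Conclusion}
Fix a small $t$, and let $\Xi=\mathsf S^{\otimes k}\otimes\mathsf T^{\otimes k}$.
This is a closed positive current of dimension $kd$. Let $\Phi$ be the sum of
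$\frac12\log(1+|z|^2)$ over all coordinates $z$. Then
$\Psi\leq(Lm+1)\Phi+\mathrm{const}$. For $b>0$ the function $\max(\Psi,-b)$ is
continuous and psh, so the comparison theorem for Monge--Amp\`ere masses gives
\[
\int\bigl(dd^c\max(\Psi,-b)\bigr)^{kd}\wedge\Xi
\leq(Lm+1)^{kd}\int(dd^c\Phi)^{kd}\wedge\Xi
\leq(Lm+1)^{kd}\frac{(kd)!}{(p!\,q!)^k}\,c^k.
\]
Here $c$ bounds the product of the masses of $\mathsf S$ and $\mathsf T$, and it
does not depend on $m$.

Let $\mathcal O$ be the open set where $\Psi_{\mathrm{id}}$ exceeds $-b$ and all the
other $\Psi_\sigma$. On $\mathcal O$ the functions $\log|D_{\mathrm{id},I}|$ are
pluriharmonic. So the measure on the left equals
$\frac{(kd)!}{d!^k}(\mu'_t)^{\otimes k}$ there. Permuting the points $y^j$ preserves
$\Psi$ and $\Xi$, and it sends $\mathcal O$ to $k!$ pairwise disjoint sets. Letting
$b\to\infty$ and using \ref{matching} and \eqref{many}, we obtain
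\[
k!\cdot\tfrac12(m_0/2)^k\leq\bigl(2^dc\,(Lm+1)^d\bigr)^k.
\]
Thus $k=O(m^d)$. This is absurd for large $m$, since $k\geq m^{d+1}/(d+1)!$.
Proposition \ref{independence} is proved.\qed

\subsection{}\label{separation}
We shall use the proposition in the following form. Let
$F\in K[x_0,\ldots,x_d]$ have positive degree in $x_0$, and let $\zeta_l$ be its
roots in an algebraic closure of $K(x')$. Set
\[
\Delta_F=\min_l\max\bigl(\val{x_0-\zeta_l},\val{y_0-\zeta_l}\bigr)
=\max\Bigl(\val{x_0-y_0},\ \min_{s\geq1}\val{F(x)/\partial_0^sF(x)}^{1/s}\Bigr).
\]
The equality comes from the ultrametric inequality and the Newton polygon, the
residue characteristic being zero. It shows that $\Delta_F$ is a continuous
function on the complement of a hypersurface in $W\an$. We extend it by $+\infty$.

These upper semicontinuous functions decrease when $F$ is replaced by a multiple.
Their infimum is $\val{x_0-y_0}$ almost everywhere, by Proposition
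\ref{independence}. Since $\mu$ is a Radon measure, \emph{the net $\log\Delta_F$
converges to $\log\val{x_0-y_0}$ in $\mu$-measure.}

\section{The main theorem: statement and consequences}

\begin{theo}\label{main}
Let $V\to Z\leftarrow V'$ be dominant morphisms of families and set $W=V*_ZV'$.
Let $\omega$ and $\omega'$ be test forms on $V$ and $V'$, and let $T$ be admissible
on $V'$. For $S$ admissible on $V$, of the appropriate bidegree, set
\[
B(S)=\lim_{t\to0}\int_{W_t}\omega\wedge S\wedge\omega'\wedge T.
\]
\begin{enumerate}
\item For every null net $(\Gamma_i)$ on $V$, one has $B(\Gamma_i)\to0$.
\item For every $N$ and every $\eps>0$, there is a residual functional $\ell$ on
$V$ such that $|B(S)-\ell(S)|\leq\eps\|S\|$ for all $S$ of exponent $N$.
\end{enumerate}
\end{theo}

The limit exists by Lemma \ref{stable} and Proposition \ref{limit}. The theorem is
proved in Section \ref{proofsection}.

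\begin{coro}\label{ring}
The differences of admissible forms with zero residual class form an ideal, which
is stable under pull-back by dominant morphisms. If $S_1,\ldots,S_r$ are
admissible of total bidegree $(n,n)$ on a family of dimension $n$, then the
measure $(S_1\wedge\dots\wedge S_r)_\flat$ depends only on $[S_1],\ldots,[S_r]$.
\end{coro}

\begin{proof}
If $[\Gamma]=0$ on $X$, the constant net $\Gamma$ is null. By Proposition
\ref{limit}, residual classes are computed by the test forms $\xi\eta$. For the
ideal property, apply the theorem with $Z=V=V'$ an alteration of $X$. For the
pull-back to $X'$, apply it with $Z=V=X$, with $V'$ an alteration of $X'$, and with
$T=1$. The last assertion follows from the density of the functions $\xi_\flat$.
\end{proof}

\subsection{}
Theorem \ref{intro} follows; for its part (3), take $Z=V=V'=X$ and approximate
$\phi$ by a test function.

Suppose in addition that $[S_j]=[\alpha_j]$ for all $j$, where $\alpha_j$ is a
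difference of admissible forms whose restriction to the fibres is a form of the
kind considered in \cite{DHL}. The main theorem of \cite{DHL} identifies the
limits of integrals of such forms with the integrals of \cite{CLD}. Together with
Corollary \ref{ring} it gives, for every test function $\phi$,
\[
\lim_{t\to0}\int_{X_t}\phi\,S_1\wedge\dots\wedge S_r
=\int_{X\an}\phi_\flat\,\alpha_{1\flat}\wedge\dots\wedge\alpha_{r\flat}.
\]

\subsection{A statement about currents on projective space}\label{superpot}
Let $\kappa$ be the Fubini--Study form of $\PP^n$. Let $S$ and $T$ be closed
positive currents of mass one and of bidegrees $(p,p)$ and $(n-p+1,n-p+1)$. We use
the following facts from \cite[\S\S2--3]{DS}.

A quasi-potential of $S$ is a current $U$ with $dd^cU=S-\kappa^p$, and its mean is
$\int U\wedge\kappa^{n-p+1}$. There is a negative quasi-potential whose mean is
bounded independently of $S$, and it is smooth when $S$ is. For smooth $S$ one sets
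$\mathscr U(S,T)=\int U\wedge T$, where $U$ is a smooth quasi-potential of mean zero.
This pairing extends to all $S$. It is bounded above and compatible with
averaging over automorphisms. Applying to both currents the same automorphism,
close to the identity, changes it by a bounded amount. The function
$g\mapsto\mathscr U(g^*S,T)$ is quasi-psh near the identity of
$\mathrm{GL}_{n+1}(\C)$, with $dd^c$ bounded below independently of $S$ and $T$.

We define $\nu(S,T)$ to be the Lelong number of this function at the identity,
and we extend the definition by homogeneity to currents of any mass.

\begin{proof}[Proof of Theorem \ref{lelong}]
Fix a smooth radial probability density with compact support on the space of
matrices. Average, with respect to $a$, the pull-backs of $S$ under the maps
$(x,t)\mapsto(1+ta)x$. This gives a closed positive current $\tilde S$ of finite
mass on $\PP^n\times\Delta^*$. The map $a\mapsto(1+ta)x$ is a submersion, and its
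differential has a right inverse of norm $O(|t|^{-1})$. So $\tilde S$ is an
admissible form. Let $S_t$ be its restriction to a fibre, and define $\tilde T$ and
$T_t$ in the same way.

For an effective cycle $Z$ of dimension $p-1$, the number $\mathscr U(S_t,Z)$ is a
radial mean of a quasi-psh function. Up to a bounded term it is therefore a
convex non-increasing function $f_Z(\lambda)$, which is continuous in $Z$. The slopes
$(f_Z(\lambda)-f_Z(\lambda_0))/(\lambda-\lambda_0)$ increase to $-\nu(S,Z)=0$. By
Dini's theorem on the Chow variety, $\mathscr U(S_t,Z)=o(\lambda)$ uniformly over
cycles of a given degree.

Let $U_t$ be the negative quasi-potential of $S_t$, and let $q\colon Y\to\PP^n$ be an
alteration. By Proposition \ref{limit} and an integration by parts, on a model
$\mathcal Y$ of $Y$ we have
\[
D\cdot\eta\cdot(\tilde S-\kappa^p)
=\lim_{t\to0}\frac1\lambda\int_{Y_t}q^*U_t\wedge dd^cu\wedge\eta,
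\]
where $u$ is a model function attached to $D$. The integral is bounded by a
multiple of $-\int U_t\wedge q_*\kappa_{\mathcal Y}^{n-p+1}$, where
$\kappa_{\mathcal Y}$ comes from a projective embedding of $\mathcal Y$. By Crofton's
formula, $q_*\kappa_{\mathcal Y}^{n-p+1}$ is on each fibre an average of cycles of a
fixed degree. So the limit is zero, that is, $[\tilde S]=[\kappa^p]$.

With the notation of \ref{green} for $E=\PP^n$,
\[
\frac1\lambda\,\mathscr U(S_t,T_t)
=\int_{\tilde E}g\,\Omega\wedge(S_t-\kappa^p)(x)\wedge T_t(y)+o(1).
\]
As $g\,\Omega$ is a test form on $\tilde E$, this tends to zero by Corollary
\ref{ring} and Proposition \ref{limit}. On the other hand, up to a bounded term,
$\mathscr U(S_t,T_t)$ is an average of values of the function defining $\nu(S,T)$ at
points within $O(|t|)$ of the identity. It is thus at most $-\nu(S,T)\lambda+O(1)$.
Hence $\nu(S,T)=0$.
\end{proof}

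\section{Proof of the main theorem}\label{proofsection}

We first show that every family is locally constant for the Berkovich topology.

\begin{lemm}\label{constant}
Let $Z$ be a family and $z\in Z\an$. There are a connected constant family $E$,
\'etale morphisms $Z\leftarrow Y\to E$ of $K$-varieties, and an open set
$\mathcal O\subset Y\an$ on which both morphisms are open immersions and whose image
in $Z\an$ contains $z$.
\end{lemm}

\begin{proof}
Take a strictly semistable model of $Z$ over $\C\{t\}$ \cite{KKMS}. The centre of $z$
has a Zariski neighbourhood $\mathcal U$ which is \'etale over
\[
\mathcal B=\operatorname{Spec}\C\{t\}[u_0,\ldots,u_r,v_1,\ldots,v_s]/(u_0\cdots u_r-t),
\]
with all the $u_a$ vanishing at the centre. The stratum $D=\{u_0=\dots=u_r=0\}$ of
$\mathcal U$ is a complex variety \'etale over $\A^s$. Set
$\mathcal E=\mathcal B\times_{\A^s}D$ and
$\mathcal Y=\mathcal U\times_{\mathcal B}\mathcal E$. The generic fibre of
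$\mathcal E$ is the constant variety $\mathbf G_{\mathrm m}^r\times D$, and we let $E$
be a smooth compactification of the relevant component.

The diagonal copy of $D$ in $\mathcal Y$ maps isomorphically onto closed subschemes
of $\mathcal U$ and of $\mathcal E$. By Hensel's lemma, $z$ lifts to a point $y$
centred on this copy, and both \'etale maps induce isomorphisms of completed
residue fields at $y$. They are therefore local isomorphisms at $y$
\cite[Thm.~3.4.1]{Ber}.
\end{proof}

\subsection{Proof of (1)}
We may assume that $Z$ is connected, and we argue by induction on $d=\dim Z$. If
$d=0$, then $B(\Gamma_i)$ is a fixed multiple of $\langle\Gamma_i,\omega\rangle$, which
tends to zero by Proposition \ref{limit}. Let $d\geq1$. We use repeatedly that the
conclusion passes to uniform limits of functionals on the bounded set formed by
the $S_i$ and $S'_i$.

\subsubsection{Reduction to a constant base}
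Cover $Z\an$ by the images of finitely many open sets $\mathcal O_l\subset Y_l\an$
given by Lemma \ref{constant}. Compactify $Y_l$ to a family mapping to $Z$ and to
$E_l$, still denoted by $Y_l$. Take continuous functions on $Z\an$, compactly
supported in these images, whose squares add up to $1$. Lift the $l$-th function to
$\mathcal O_l$, extend it by zero, and approximate it within $\eps$ by
$\chi_{l\flat}$, where $\chi_l$ is a test function on $Y_l$.

For small $t$, the sum over $l$ of the traces of $\chi_l^2$ on $Z_t$ is $1+O(\eps)$.
Indeed, if a sequence of points of $Z_t$ has its limit in the image of
$\mathcal O_l$, Hensel's lemma shows that exactly one of its preimages has a limit
in $\mathcal O_l$. Set $V_l=V*_ZY_l$ and $V'_l=V'*_ZY_l$. By \ref{domination}, $B(S)$
is within $O(\eps\|S\|)$ of
\[
\sum_l\lim_{t\to0}\int_{(V_l*_{Y_l}V'_l)_t}
\chi_l\omega\wedge S\wedge\chi_l\omega'\wedge T.
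\]

Now $V_l*_{E_l}V'_l$ consists of $V_l*_{Y_l}V'_l$ and of components lying over the
non-diagonal components of $Y_l\times_{E_l}Y_l$. The latter do not meet
$\mathcal O_l\times_{E_l}\mathcal O_l$, so the product of the two copies of $\chi_l$
is $O(\eps)$ on them. With a further error $O(\eps\|S\|)$ we may thus integrate over
$V_l*_{E_l}V'_l$. Since $V_l\to V$ is an alteration, the net remains null on $V_l$.
We may therefore assume that $Z=E$ is constant.

\subsubsection{Moving the diagonal}
Let $q\colon V\to E$ and $q'\colon V'\to E$ be the given morphisms, and let $h$ be a
non-zero section vanishing at their critical values. Let $\chi$ be a test function
on $E$ equal to $1$ where $\|h\|\geq|t|^M$ and to $0$ where $\|h\|\leq|t|^{M+1}$. Set
\[
R=q_*(\chi\,\omega\wedge\Gamma_i),\qquad R'=q'_*(\chi\,\omega'\wedge T).
\]
For each $t$ these are smooth forms on $E$. By \ref{polynomial}, we can choose $M$
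independent of $i$ so that $B(\Gamma_i)=\lim_t\int_ER\wedge R'$.

The form $\lambda\,dd^c(R(x)\wedge R'(y))$ is a finite sum of products
$R_1(x)\wedge R'_1(y)$ of the same kind, in which $\chi\omega$ and $\chi\omega'$ are
replaced by other test forms supported over $\{\|h\|\geq|t|^{M+1}\}$. All these forms
are $O(|t|^{-N'})$, with $N'$ independent of $i$.

Apply \eqref{split}. The limits of the terms in the finite sum are fixed multiples
of $\langle\Gamma_i,\chi\gamma_l\wedge\omega\rangle$, so they tend to zero along the
net. The term containing $\Lambda$ is $O(1/\lambda)$: on a modification of
$V\times V'$ mapping to $\tilde E$, the form $\Lambda$ is bounded with respect to a
K\"ahler form of a model, and \ref{domination} applies. In the remaining term we
replace $\lambda^{-1}\log\delta$ by $g$, and we absorb the forms $\eta_j$ in $R_1$.

For a subvariety $\Sigma$ of $\tilde E$ set
\[
J_i(\Sigma,r)=\lim_{t\to0}\int_\Sigma g\,\beta^r\wedge R_1(x)\wedge R'_1(y).
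\]
It remains to show that $J_i(\tilde E,r)\to0$ for $r\leq d-1$.

\subsubsection{Pencils}
A pair of linear forms $(\ell,\ell')$ defines a section
$b=\ell(x)\ell'(y)-\ell'(x)\ell(y)$ of the line bundle on $\tilde E$ with curvature
$\beta$. Let $\Sigma$ be cut out by $j\leq d-1$ general sections of this kind. Let
$f\colon E\dashrightarrow Z_0=(\PP^1)^j$ be given by the corresponding pencils. By
Kleiman's transversality theorem, $\Sigma$ is reduced of pure codimension $j$. It is
the closure of the set of pairs $x\neq y$ with $f(x)=f(y)$ at which $f$ is defined
and submersive.

Integrals over $\Sigma$ of the above type are thus integrals over $V*_{Z_0}V'$ of
$\Gamma_i\wedge T$ against test forms. In particular $J_i(\Sigma,r)$ exists. We prove
by induction on $r$ that $J_i(\Sigma,r)\to0$ for almost every such $\Sigma$ whenever
$j+r\leq d-1$. The case $j=0$ is what we need.

\subsubsection{The case $r=0$}
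Set $W_0=V*_{Z_0}V'$. The quantity $J_i(\Sigma,0)$ is the limit of the integrals over
$W_{0,t}$ of $g\,\omega_1\wedge\Gamma_i\wedge\omega'_1\wedge T$, for test forms
$\omega_1$ on $V$ and $\omega'_1$ on $V'$. By \ref{domination}, the measure
$\omega_1\wedge\Gamma_i\wedge\omega'_1\wedge T$ is dominated by a fixed multiple of
\[
\Xi_i=(\theta+\theta')^s\wedge(S_i+S'_i)\wedge T,
\]
where $\theta$ and $\theta'$ are admissible on $V$ and $V'$, and $s$ makes the degree
maximal. It is enough to prove convergence along an ultrafilter refining the net.
Then $\Xi_{i\flat}$ converges weakly to a measure $\mu$, which is a finite sum of
measures of the type considered in \ref{setting}.

Choose general homogeneous coordinates on the ambient space of $E$. Since $j<d$,
each ratio $z$ of two distinct coordinates is transcendental over the function
field of $Z_0$. The function $g_\flat$ is a bounded continuous function of the
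finitely many quantities
\[
\log\val{z(x)},\qquad\log\val{z(y)},\qquad\log\val{z(x)-z(y)}.
\]
Apply \ref{separation} with $x_0=z(x)$ and $y_0=z(y)$, for each $z$. Replacing the
last quantities by suitable functions $\log\Delta_F$ changes $g_\flat$ by less than
$\eps$ in $L^1(\mu)$.

Let $Z_1\to Z_0$ be a connected alteration, of degree $e$, over which all the
polynomials $F$ involved split. Set $V_1=V*_{Z_0}Z_1$, $V'_1=V'*_{Z_0}Z_1$ and
$W_1=V_1*_{Z_1}V'_1$. Let $\mu_1$ be the limit of $e^{-1}\Xi_{i\flat}$ on $W_1\an$. It
charges no hypersurface, and its image in $W_0\an$ is $\mu$.

By the first expression for $\Delta_F$, our approximation of $g_\flat$ is a bounded
continuous function of finitely many $\log\val a$, each $a$ being a rational
function on $V_1$ alone or on $V'_1$ alone. These logarithms are finite almost
everywhere. By the Stone--Weierstrass theorem there are test functions $\phi_l$ on
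$V_1$ and $\phi'_l$ on $V'_1$ with
\[
\int\Bigl|g_\flat-\sum_l\phi_{l\flat}\phi'_{l\flat}\Bigr|\,\mu_1<2\eps.
\]
Along the ultrafilter, $J_i(\Sigma,0)$ is then within $O(\eps)$ of
\[
\frac1e\sum_l\lim_{t\to0}\int_{W_{1,t}}
\phi_l\omega_1\wedge\Gamma_i\wedge\phi'_l\omega'_1\wedge T.
\]
Since $\dim Z_1=j<d$, this tends to zero by the induction hypothesis on $d$. As
$\eps$ is arbitrary, $J_i(\Sigma,0)\to0$.

\subsubsection{The case $r\geq1$}
Choose $b=\ell\wedge\ell'$ at random, with $\ell$ and $\ell'$ uniform on the unit
sphere. The expectation of $\|b\|^{-1}$ at a point of $\tilde E$ is finite and does
not depend on the point. So $\|b\|^{-1}$ is integrable on $\Sigma$ for almost every
$b$.

Take $m$ such sections $b_1,\ldots,b_m$, general enough that at most $2d$ of them
vanish at any point. Set $\Sigma_l=\Sigma\cap\{b_l=0\}$ and
$\psi=\frac1m\sum_l\log\|b_l\|\leq0$. The function $\exp(-m\psi/2d)$ is bounded by a
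multiple of $\max_l\|b_l\|^{-1}$, so it is integrable on $\Sigma$. By the
Poincar\'e--Lelong formula,
\[
\frac1m\sum_lJ_i(\Sigma_l,r-1)-J_i(\Sigma,r)
=\lim_{t\to0}\int_\Sigma\psi\,\beta^{r-1}\wedge dd^c(g\,R_1\wedge R'_1).
\]

The measure against which $\psi$ is integrated has total variation at most
$c/\lambda$ by \ref{domination}, and it has density $O(|t|^{-N''})$. Here $c$ and $N''$
depend neither on $i$ nor on $m$. The set where $m|\psi|/2d>2(N''+1)\lambda$
contributes $o(1)$, by the exponential integrability. Its complement contributes at
most $4d(N''+1)c/m$. The right-hand side is thus $O(1/m)$ uniformly in $i$. Each
$J_i(\Sigma_l,r-1)$ tends to zero by the induction on $r$, so $J_i(\Sigma,r)\to0$. This
proves (1).

\subsection{Proof of (2)}
Taking real and imaginary parts, we may assume that $B$ and the residual
functionals are real. Let $\mathcal C$ be the set of differences $S-S'$ of admissible
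forms of exponent $N$ and norm at most $1$. It is convex and symmetric. Its gauge
$\|\cdot\|_{\mathcal C}$ is a seminorm on its linear span, and
$\|S\|_{\mathcal C}\leq\|S\|$.

There are finitely many residual functionals $\ell_1,\ldots,\ell_k$ such that
$|B|\leq\eps$ on $\mathcal C\cap\bigcap_a\ker\ell_a$. Otherwise we would obtain a null
net, indexed by the finite sets of functionals, contradicting (1). By the
Hahn--Banach theorem, the restriction of $B$ to $\bigcap_a\ker\ell_a$ extends to a
linear form $B'$ with $|B'|\leq\eps\|\cdot\|_{\mathcal C}$. Then $\ell=B-B'$ is a linear
combination of the $\ell_a$, and it has the required property.\qed

\end{document}
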